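\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{\bf The sharp existence threshold for critical elliptic problems with singular Trudinger-Moser nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the optimal lower bound on $\liminf th(t)$ which guarantees that the Dirichlet problem for $-\Delta u = h(u)\, e^{\alpha u^2}/|x|^\gamma$ in a bounded planar domain has a nontrivial solution below the compactness level. It equals $(2-\gamma)^2/(e^2 \alpha R^{2-\gamma})$, where $R$ is a conformal radius associated with the linearization at zero. Both the mountain pass and the linking cases are covered, under assumptions on the nonlinearity only at zero and at infinity. The results improve the known ones also when $\gamma = 0$.
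\end{abstract}

\section{Introduction}

This paper is concerned with nontrivial solutions of the problem
\begin{equation} \label{P}
\left\{\begin{aligned}
- \Delta u & = h(u)\, \frac{e^{\alpha u^2}}{|x|^\gamma} && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial \Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega \subset \R^2$ is a bounded Lipschitz domain, $0 \in \Omega$, $\alpha > 0$, $0 \le \gamma < 2$, and $h$ is continuous. We write
\[
a = 2 - \gamma, \qquad d\mu = \frac{dx}{|x|^\gamma}, \qquad g(t) = h(t)\, e^{\alpha t^2}, \qquad G(t) = \int_0^t g(s)\, ds,
\]
and denote the Dirichlet norm by $\norm{\cdot}$. The variational setting comes from the inequality
\begin{equation} \label{TM}
\sup \set{\int_\Omega e^{u^2} d\mu : u \in H^1_0(\Omega),\ \norm{u}^2 \le 2 \pi a} < \infty,
\end{equation}
due to Moser for $\gamma = 0$ and to Adimurthi and Sandeep \cite{AS} in general. The energy functional, and the level at which it first loses compactness, are
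\[
E(u) = \frac12 \norm{u}^2 - \int_\Omega G(u)\, d\mu, \qquad c_* = \frac{\pi a}{\alpha}.
\]

When $th(t) \to \infty$, existence goes back to \cite{A,AS}. In the borderline case
\begin{equation} \label{FP}
\lim_{|t| \to \infty} h(t) = 0, \qquad 0 < \beta := \liminf_{|t| \to \infty}\, th(t) < \infty,
\end{equation}
the size of $\beta$ matters. Let first $\gamma = 0$, and let $d$ be the inradius of $\Omega$. Under global sign conditions, de Figueiredo, Miyagaki, and Ruf \cite{FMR} found a solution when $\beta > 2/(\alpha d^2)$. For a disc, de Figueiredo, do \'O, and Ruf \cite{FOR} lowered the bound to $4/(e \alpha d^2)$. Finer estimates of the minimax level were developed by Chen, Tang, and Wei \cite{CTW}, and to the best of our knowledge the smallest constant reached in this way is $2/(e \alpha d^2)$. In the opposite direction, de Figueiredo and Ruf \cite{FR} showed that positive solutions in a disc may fail to exist when $\beta$ is small. For $0 \le \gamma < 2$, Fu and Perera \cite{FuP} replaced the sign conditions by global quadratic lower bounds on $G$. Their basic result requires $G(t) \ge 0$ for $t \ge 0$ and
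\[
\beta > \frac{\kappa}{\alpha}, \quad \text{where } \kappa = \frac{a^2}{2d^a} \text{ and now } d = \operatorname{dist}(0,\partial \Omega).
\]
We find the optimal constant for every $\Omega$ and $\gamma$, and we remove the global bounds on $G$.

Let $0 < \lambda_1 < \lambda_2 \le \cdots$ be the Dirichlet eigenvalues of $- \Delta u = \lambda u/|x|^\gamma$ in $\Omega$. If $\lambda \in \R$ is not one of them and $y \in \Omega$, with $y = 0$ when $\gamma > 0$, let $\Gamma_\lambda(\cdot,y)$ solve
\[
- \Delta \Gamma - \lambda\, \frac{\Gamma}{|x|^\gamma} = 2 \pi \delta_y \quad \text{in } \Omega, \qquad \Gamma = 0 \quad \text{on } \partial \Omega,
\]
and define $r_\lambda(y) > 0$ by
\[
\Gamma_\lambda(x,y) = \log \frac{r_\lambda(y)}{|x - y|} + o(1) \quad \text{as } x \to y.
\]
Thus $r_0(y)$ is the conformal radius when $\Omega$ is simply connected. Set
\begin{equation} \label{beta*}
\beta_*(\lambda) = \frac{(2 - \gamma)^2}{e^2\, \alpha\, R_\lambda^{2 - \gamma}}, \qquad R_\lambda = \begin{cases}
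r_\lambda(0) & \text{if } \gamma > 0\\[3pt]
\sup_{y \in \Omega}\, r_\lambda(y) & \text{if } \gamma = 0.
\end{cases}
\end{equation}
At infinity we assume that for each $\eta > 0$ there is a $C_\eta > 0$ such that
\begin{equation} \label{H}
|h(t)| \le C_\eta\, e^{\eta t^2} \quad \text{and} \quad |G(t)| \le \eta\, t g(t) \quad \text{for } |t| \ge C_\eta,
\end{equation}
and we measure the growth by
\[
b = \liminf_{t \to + \infty}\, 2 \alpha t^2 e^{- \alpha t^2} G(t) \in [0,\infty].
\]
By l'H\^opital's rule, \eqref{FP} implies \eqref{H} and $b \ge \beta$. We begin with the mountain pass case.

\begin{theorem} \label{T1}
Suppose that \eqref{H} holds for positive $t$ and that, for some $\lambda < \lambda_1$ and $\delta > 0$,
\begin{equation} \label{Z1}
\lambda t^2 \le 2G(t) \le \lambda_1 t^2 \quad \text{for } 0 \le t \le \delta.
\end{equation}
If $b > \beta_*(\lambda)$, then problem \eqref{P} has a nontrivial solution $u \ge 0$ with $E(u) < c_*$.
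\end{theorem}

For $\gamma = \lambda = 0$ the threshold is $4/(e^2 \alpha R_0^2)$. Since $R_0$ is at least the inradius, it is smaller than the constants quoted above on every domain. For general $\gamma$ and $\sigma_0 \ge 0$, Proposition \ref{Prop2} gives
\begin{equation} \label{comp1}
\beta_*(- \sigma_0) \le \frac{2}{e^2}\, \frac{\kappa}{\alpha}\, e^{\sigma_0/\kappa}, \qquad \text{and} \qquad \beta_*(- \sigma_0) \le \frac{2 \sigma_0}{e \alpha} \quad \text{if } \sigma_0 \ge \kappa.
\end{equation}
Theorems 1.1 and 1.2 of \cite{FuP} assume that $2G(t) \ge - \sigma_0 t^2$ for all $t \ge 0$, and their thresholds are at least $\kappa e^{\sigma_0/\kappa}/\alpha$. So Theorem \ref{T1} contains both, gains a factor of at least $e^2/2$, and replaces exponential growth in $\sigma_0$ by linear growth. The restriction $\alpha/4\pi + \gamma/2 \le 1$ made in \cite{FuP} is not needed.

The same formula governs the linking case.

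\begin{theorem} \label{T2}
Suppose that \eqref{H} holds and that, for some $k \ge 2$, $\lambda \in (\lambda_{k-1},\lambda_k)$, and $\delta > 0$,
\begin{equation} \label{Z2}
\lambda t^2 \le 2G(t) \le \lambda_k t^2 \quad \text{for } |t| \le \delta.
\end{equation}
If $b > \beta_*(\lambda)$, then problem \eqref{P} has a nontrivial solution $u$ with $E(u) < c_*$.
\end{theorem}

In \cite[Theorem 1.3]{FuP} the lower bound in \eqref{Z2}, with $\lambda = \lambda_{k-1} + \sigma_0$, is required for all $t \in \R$, together with $\beta > 2 \kappa e^{c/\sigma_0}/\alpha$ for an unspecified constant $c$. A global lower bound is also used in \cite{FMR}. If $(\varphi_i)$ is an orthonormal basis of $L^2(\mu)$ consisting of eigenfunctions, then Proposition \ref{Prop2} gives
\begin{equation} \label{comp2}
\beta_*(\lambda_{k-1} + \sigma_0) \le \frac{2 \kappa}{e^2 \alpha}\, e^{c/\sigma_0}, \qquad c = \frac{2 \pi a \lambda_k}{\lambda_1} \sum_{i < k} \varphi_i(0)^2,
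\end{equation}
so Theorem \ref{T2} contains the third theorem of \cite{FuP} as well.

\begin{remark}
If $\gamma = 0$, or if some eigenfunction of $\lambda_k$ is nonzero at the origin, then $\beta_*(\lambda) \to 0$ as $\lambda \nearrow \lambda_k$ by \eqref{series} below. In that case every $b > 0$ is sufficient when $2G(t)/t^2$ tends to $\lambda_k$ from below as $t \to 0$.
\end{remark}

Finally, we show that $\beta_*(\lambda)$ cannot be lowered for any $\Omega$, $\gamma$, or $\lambda$, and that the inequality $b > \beta_*(\lambda)$ has to be strict.

\begin{theorem} \label{T3}
Suppose that $\lambda \in \R$ is not an eigenvalue and $0 < \beta \le \beta_*(\lambda)$. Then there is a smooth odd function $h$, with $th(t) \to \beta$ as $|t| \to \infty$ and $2G(t) \ge \lambda t^2$ for all $t$ with equality near $0$, such that
\begin{enumerate}
\item[(i)] problem \eqref{P} has no nontrivial solution with $E(u) \le c_*$;
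\item[(ii)] if $\Omega$ is a disc centered at the origin and $\lambda = 0$, then problem \eqref{P} has no nontrivial nonnegative solution of any energy.
\end{enumerate}
\end{theorem}

Some restriction on the energy in (i) is unavoidable. If $\gamma = 0$, $\lambda < \lambda_1$, and $\Omega$ is an annulus, then the problem is compact in the class of radial functions and has a solution for every $\beta > 0$. In (ii) we make no claim about sign-changing solutions. However, replacing $h$ by $0$ on $(- \infty,0)$ gives a problem with no nontrivial solution at all, which satisfies every hypothesis of Theorem \ref{T1} except that $b = \beta$.

Our test functions are Liouville bubbles attached to a Green function. Such functions, and the role of the conformal radius, are familiar from the study of extremals for \eqref{TM} (see \cite{CC,F,FOR,AD,CR}, and \cite{IMNS} for sharp thresholds in that problem). The regular part of the Green function plays a similar role for the critical Sobolev exponent \cite{S,D}. To remove the global bounds on $G$, we combine these test functions with a deformation in the spirit of the local linking arguments of \cite{BN,LW}. The proof of Theorem \ref{T3} uses truncations as in \cite{AD}, the concentration argument of Lions \cite{L}, and a lemma of Carleson and Chang \cite{CC}.

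Section \ref{S2} contains a compactness result and the facts about $r_\lambda$ that we need. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, and Theorem \ref{T3} in Section \ref{S4}.

\section{Preliminaries} \label{S2}

We write $|\cdot|_p$ for the norm of $L^p(\mu)$ and $B_r$ for the disc of radius $r$ about the origin. The embedding $H^1_0(\Omega) \hookrightarrow L^p(\mu)$ is compact for $p < \infty$. Under \eqref{H}, the functional $E$ is of class $C^1$ and its critical points are the weak solutions of \eqref{P}. Moreover, $tg(t) \ge 0$ for large $|t|$, so $G$ is bounded from below. The following is a variant of \cite[Proposition 2.1]{FuP}; the argument goes back to \cite{FMR}.

\begin{proposition} \label{Prop1}
Suppose that \eqref{H} holds, $E(u_j) \to c < c_*$, and $E'(u_j) \to 0$. Then a subsequence of $(u_j)$ converges weakly to a solution $u$ of \eqref{P} with $E(u) \le c$. If $u = 0$, then $c = 0$ and the convergence is strong.
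\end{proposition}

\begin{proof}
Since $tg(t) - 4G(t)$ is bounded from below, $\norm{u_j}^2 \le 4E(u_j) - E'(u_j)\, u_j + C$. So $(u_j)$ is bounded, and we may assume that $u_j \to u$ weakly, in every $L^p(\mu)$, and a.e. Since $E'(u_j)\, u_j \to 0$ and $tg(t)$ is bounded from below, $u_j\, g(u_j)$ is bounded in $L^1(\mu)$. For each $\eta > 0$, the function $|g(t)| + |G(t)| - \eta\, |tg(t)|$ is bounded from above. Hence $g(u_j) \to g(u)$ and $G(u_j) \to G(u)$ in $L^1(\mu)$ by Vitali's theorem. It follows that $u$ is a solution and $E(u) \le c$.

If $u = 0$, then $\alpha \norm{u_j}^2 \to 2 \alpha c < 2 \pi a$. By \eqref{TM} and \eqref{H}, $g(u_j)$ is then bounded in $L^q(\mu)$ for some $q > 1$. Thus $\norm{u_j}^2 = \int_\Omega u_j\, g(u_j)\, d\mu + o(1) \to 0$, and $c = 0$.
\end{proof}

Now fix a number $\lambda$ that is not an eigenvalue, and let
\[
\cL = - \Delta - \frac{\lambda}{|x|^\gamma}, \qquad Q(u,v) = \int_\Omega \nabla u \cdot \nabla v\, dx - \lambda \int_\Omega uv\, d\mu, \qquad Q(u) = Q(u,u).
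\]
If $\phi \in L^p(\mu)$ with $p > 1$, then $\phi/|x|^\gamma \in L^q(\Omega,dx)$ for some $q > 1$. By the Fredholm alternative, the equation $\cL u = \phi/|x|^\gamma$ has a unique solution $u = S \phi \in H^1_0(\Omega)$. The global H\"older estimate \cite[Theorems 8.16 and 8.29]{GT}, applied to $- \Delta u = (\phi + \lambda u)/|x|^\gamma$, shows that $S \phi$ vanishes on $\partial \Omega$ and that
\begin{equation} \label{reg}
S : L^p(\mu) \to C^\theta(\overline{\Omega}) \quad \text{is bounded for some } \theta = \theta(p) > 0.
\end{equation}
In particular, the eigenfunctions are H\"older continuous on $\overline{\Omega}$. If $\zeta \in C^\infty_0(\Omega)$ equals $1$ near $y$, then
\begin{equation} \label{split}
\Gamma_\lambda(x,y) = \zeta(x) \log \frac{1}{|x - y|} + \psi(x), \qquad \psi \in S(L^2(\mu)), \qquad \psi(y) = \log r_\lambda(y),
\end{equation}
and we have the representation formula
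\begin{equation} \label{rep}
\int_\Omega \Gamma_\lambda(\cdot,y)\, \phi\, d\mu = 2 \pi\, (S \phi)(y).
\end{equation}

\begin{proposition} \label{Prop2}
We have $R_\lambda < \infty$ and
\begin{equation} \label{series}
\log \frac{r_\lambda(y)}{r_0(y)} = \frac{\lambda}{2 \pi} \int_\Omega \Gamma_\lambda(\cdot,y)\, \Gamma_0(\cdot,y)\, d\mu = 2 \pi \sum_{i=1}^\infty \frac{\lambda\, \varphi_i(y)^2}{\lambda_i\, (\lambda_i - \lambda)}.
\end{equation}
Moreover, \eqref{comp1} holds, and \eqref{comp2} holds for $0 < \sigma_0 < \lambda_k - \lambda_{k-1}$.
\end{proposition}

\begin{proof}
We have $\Gamma_\lambda - \Gamma_0 = \lambda S \Gamma_0$ and $0 \le \Gamma_0 \le \log\, (\operatorname{diam} \Omega/|x - y|)$. So $R_\lambda < \infty$ by \eqref{reg}, and \eqref{series} follows from \eqref{rep} and Parseval's identity.

Let $\lambda = - \sigma_0 \le 0$. By the maximum principle, $0 \le \Gamma_\lambda \le \Gamma_0$ and $r_\lambda(0)$ increases with the domain. Applying \eqref{series} in $B_d$, we get
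\[
\log r_\lambda(0) \ge \log d - \sigma_0 \int_0^d \Big(\log \frac{d}{r}\Big)^2 r^{a-1}\, dr = \log d - \frac{\sigma_0}{a \kappa}.
\]
This gives the first inequality in \eqref{comp1}. For the second, decrease $d$ until $\kappa = \sigma_0$. To get \eqref{comp2}, drop the terms with $i \ge k$ in \eqref{series} and use $r_0(0) \ge d$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}} \label{S3}

We prove the two theorems together. In the lemmas of this section we assume \eqref{H}, \eqref{Z2}, and $b > \beta_*(\lambda)$, where $k \ge 1$, $\lambda_0 = - \infty$, and $\lambda_{k-1} < \lambda < \lambda_k$. After a translation when $\gamma = 0$, we may assume that
\begin{equation} \label{b}
b > \frac{a^2}{e^2 \alpha r^a}, \qquad r := r_\lambda(0).
\end{equation}
Let $V_N$ be the span of $\varphi_1,\dots,\varphi_N$, let $V = V_{k-1}$, and let $W$ be the orthogonal complement of $V$ in $H^1_0(\Omega)$. When $k = 1$, $V = \set{0}$.

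\begin{lemma} \label{L1}
There are $\rho, \sigma > 0$ such that
\begin{enumerate}
\item[(i)] $E(v) \le \frac12\, Q(v) \le - \sigma \norm{v}^2$ for $v \in V$ with $\norm{v} \le \rho$;
\item[(ii)] $E(w) \ge 0$ for $w \in W$ with $\norm{w} \le \rho$.
\end{enumerate}
Part (ii) does not use the lower bound in \eqref{Z2}.
\end{lemma}

\begin{proof}
Part (i) holds because $Q$ is negative definite on $V$ and $|v| \le \delta$ when $\rho$ is small. For (ii), write $w = w_1 + w_2$, where $w_1$ is in the eigenspace of $\lambda_k$ and $w_2$ is orthogonal to it. For small $\rho$ we have $|w_1| \le \delta/2$, so $|w| \le 2\, |w_2|$ wherever $|w| > \delta$. Also $G(t) \le C\, |t|^3 e^{2 \alpha t^2}$ for $|t| > \delta$. Hence, by the H\"older inequality and \eqref{TM},
\[
E(w) \ge \frac12 \left(\norm{w_2}^2 - \lambda_k\, |w_2|_2^2\right) - C \int_\Omega |w_2|^3 e^{2 \alpha w^2} d\mu \ge C^{-1} \norm{w_2}^2 - C \norm{w_2}^3 \ge 0
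\]
if $\rho$ is small enough.
\end{proof}

Take $\zeta$ and $\psi$ from \eqref{split} with $y = 0$. For small $\eps > 0$, set
\[
U_\eps(x) = - \frac1a \log\, (\eps^a + |x|^a), \qquad \omega_\eps = \zeta U_\eps + \psi, \qquad L = \log \frac{r}{\eps} - \frac1a.
\]
Note that
\begin{equation} \label{L}
\eps^a e^{aL} = r^a/e.
\end{equation}

\begin{lemma} \label{L2}
The functions $\omega_\eps$ are bounded in $L^p(\mu)$ for each $p < \infty$. Moreover, there is a $\theta > 0$ such that, as $\eps \to 0$ with $N$ fixed,
\begin{gather}
\label{e1} Q(\omega_\eps) = 2 \pi L + o(1),\\
\label{e2} Q(\omega_\eps,v) = 2 \pi v(0) + O(\eps^\theta) \norm{v} \quad \text{for } v \in V_N,\\
\label{e3} \omega_\eps(\eps x) = L + Z(x) + o(1), \qquad Z(x) := \frac{1 - \log\, (1 + |x|^a)}{a},
\end{gather}
the last estimate being uniform for bounded $x$.
\end{lemma}

\begin{proof}
The $L^p$ bounds and \eqref{e3} follow directly from the definition. Let $U_0 = - \log |x|$ and $D_\eps = U_0 - U_\eps$. Since $\omega_\eps = \Gamma_\lambda(\cdot,0) - \zeta D_\eps$, we have $\cL \omega_\eps = \zeta p_\eps + f_\eps$, where
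\[
p_\eps = - \Delta U_\eps = \frac{a \eps^a |x|^{a-2}}{(\eps^a + |x|^a)^2}, \qquad f_\eps = \frac{\lambda \zeta D_\eps}{|x|^\gamma} + 2 \nabla \zeta \cdot \nabla D_\eps + D_\eps\, \Delta \zeta.
\]
Fix $\theta \in (0,a)$ such that $\psi$ and the eigenfunctions are in $C^\theta(\overline{\Omega})$. We have $0 \le D_\eps \le C\, (\eps/|x|)^\theta$, and $\nabla D_\eps = O(\eps^a)$ away from the origin. Since $\gamma + \theta < 2$, it follows that $f_\eps = O(\eps^\theta)$ in $L^q(\Omega,dx)$ for some $q > 1$. The substitution $\tau = (|x|/\eps)^a$ turns $p_\eps\, dx$ into $2 \pi\, (1 + \tau)^{-2}\, d\tau$, so
\[
\int_{\R^2} p_\eps\, dx = 2 \pi, \quad \int_{\R^2} |x|^\theta p_\eps\, dx = O(\eps^\theta), \quad \int_{\R^2} U_\eps\, p_\eps\, dx = 2 \pi \Big(\log \frac1\eps - \frac1a\Big).
\]
The exterior of a fixed disc contributes $O(\eps^a)$ to the last integral. Testing $\cL \omega_\eps$ with $\omega_\eps$ and with $v$ now gives \eqref{e1} and \eqref{e2}.
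\end{proof}

Let
\[
w_\eps = \omega_\eps/\sqrt{L}, \qquad t_0 = \sqrt{a/\alpha}, \qquad T = 2t_0,
\]
so that $\pi t_0^2 = c_*$. We first show that adding a multiple of $w_\eps$ to a bounded function raises the energy by at most $c_* + o(1)$.

\begin{lemma} \label{L3}
Let $K$ be a bounded subset of $V_N$. As $\eps \to 0$,
\begin{enumerate}
\item[(i)] $E(u + tw_\eps) \le E(u) + \pi t^2 + o(1)$ uniformly for $(u,t) \in K \times [0,T]$;
\item[(ii)] for each $t_1 \in (t_0,T]$, $E(u + tw_\eps) \to - \infty$ uniformly for $(u,t) \in K \times [t_1,T]$.
\end{enumerate}
Consequently, $E(u + tw_\eps) \le E(u) + c_* + o(1)$ uniformly on $K \times [0,T]$.
\end{lemma}

\begin{proof}
By Lemma \ref{L2}, $|w_\eps|_1 \to 0$ and $\norm{u + tw_\eps}^2 = \norm{u}^2 + 2 \pi t^2 + o(1)$. The functions in $K$ are uniformly bounded, and $G$ is locally Lipschitz and bounded from below. So, for a suitable constant $C$,
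\[
J := G(u + tw_\eps) - G(u) + Ct\, |w_\eps| \ge 0 \quad \text{in } \Omega.
\]
Since
\[
E(u + tw_\eps) = E(u) + \pi t^2 - \int_\Omega J\, d\mu + o(1),
\]
(i) follows. On $B_\eps$ we have $u + tw_\eps = t \sqrt{L} + O(1)$ by \eqref{e3}. Fix $t_2 \in (t_0,t_1)$. As $b > 0$, we get $J \ge e^{\alpha t_2^2 L}$ on $B_\eps$ for $t \ge t_1$ and small $\eps$. Now $\mu(B_\eps)$ is a constant multiple of $e^{-aL}$ and $\alpha t_2^2 > a$, so (ii) follows.
\end{proof}

The constant $\beta_*(\lambda)$ enters in the next estimate.

\begin{lemma} \label{L4}
If $\eps$ is small enough, then $E(v + tw_\eps) < c_*$ for all $t \in [0,T]$ and all $v \in V$ with $\norm{v} \le \rho$.
\end{lemma}

\begin{proof}
Suppose that $E(u) \ge c_*$ along a sequence $\eps \to 0$, where $u = v + tw_\eps$ and $v$, $t$ depend on $\eps$. Lemma \ref{L3} and Lemma \ref{L1} (i) give $\limsup t \le t_0$ and $\pi t_0^2 \le \pi t^2 - \sigma \norm{v}^2 + o(1)$. Hence $t \to t_0$ and $v \to 0$.

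Fix a finite $b' < b$ that still satisfies \eqref{b}. Since $G$ is bounded from below, \eqref{Z2} and the definition of $b$ give constants $C, M > 0$ such that
\[
G(s) \ge \frac{\lambda}{2}\, s^2 - C\, |s|^3 + \frac{b' e^{\alpha s^2}}{2 \alpha s^2}\, \mathbf{1}_{\set{s > M}} \quad \text{for all } s \in \R.
\]
Put $m = t \sqrt{L} + v(0)$. By Lemma \ref{L2}, $|u|_3^3 \le C \norm{v}^3 + CL^{-3/2}$ and
\[
Q(u) = Q(v) + \frac{4 \pi t\, v(0)}{\sqrt{L}} + 2 \pi t^2 + o(L^{-1}) \le - 2 \sigma \norm{v}^2 + \frac{2 \pi m^2}{L} + o(L^{-1}).
\]
Since $v \to 0$, the cubic term in $v$ is absorbed, and
\[
\frac{\pi a}{\alpha} \le E(u) \le \frac{\pi m^2}{L} - \int_{\set{u > M}} \frac{b' e^{\alpha u^2}}{2 \alpha u^2}\, d\mu + o(L^{-1}).
\]
In terms of $z = \alpha m^2 - aL$, this reads
\begin{equation} \label{z}
z \ge \frac{\alpha b'}{2 \pi} \int_{\set{u > M}} \frac{L}{\alpha u^2}\, e^{\alpha u^2} d\mu + o(1).
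\end{equation}

Fix $R > 0$. For $|x| \le R$, \eqref{e3} and the H\"older continuity of $v$ give
\[
u(\eps x) = m + \frac{t}{\sqrt{L}}\, (Z(x) + o(1)).
\]
Since $m/\sqrt{L} \to t_0$, we have, uniformly for such $x$,
\[
\alpha u(\eps x)^2 = aL + z + 2aZ(x) + o(1), \qquad \frac{\alpha u(\eps x)^2}{L} \to a.
\]
Restricting the integral in \eqref{z} to $B_{R \eps}$ and using \eqref{L}, we obtain
\[
z \ge (A_R + o(1))\, e^z + o(1), \qquad A_R = \frac{\alpha b' r^a}{2 \pi a e} \int_{B_R} \frac{e^2\, d\mu}{(1 + |x|^a)^2}.
\]
As $R \to \infty$, $A_R \to e \alpha b' r^a/a^2 > 1/e$. So $z - Ae^z \ge o(1)$ for some constant $A > 1/e$. This is impossible, since $\max_{z \in \R}\, (z - Ae^z) = - 1 - \log A < 0$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{T1} and \ref{T2}]
In Theorem \ref{T1} we have $h(0) = 0$ by \eqref{Z1}, and we redefine $h$ to be $0$ on $(- \infty,0)$. Testing with $u^-$ shows that all critical points of $E$ are then nonnegative. Proposition \ref{Prop1} and Lemma \ref{L1} (ii) apply to $E$ with $k = 1$. Lemmas \ref{L3} and \ref{L4} apply to the functional $u \mapsto E(|u|)$, which corresponds to the odd extension of $h$.

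Suppose that $E$ has no nontrivial critical point below the level $c_*$. By Proposition \ref{Prop1},
\begin{equation} \label{PS}
E(u_j) \to c < c_* \text{ and } E'(u_j) \to 0 \quad \Longrightarrow \quad c = 0 \text{ and } u_j \to 0.
\end{equation}
Let $D = \set{v \in V : \norm{v} \le 2 \rho}$ and $\cC = D \times [0,T] \subset V \times \R$.

\medskip
\noindent {\em Step 1. There is a continuous map $\Phi_0 : \cC \to H^1_0(\Omega)$ such that}
\begin{equation} \label{Phi}
\Phi_0(v,0) = v \text{ for } \norm{v} \le \rho, \quad E \circ \Phi_0 < c_* \text{ on } \cC, \quad E \circ \Phi_0 < 0 \text{ on } \partial \cC \setminus \set{(0,0)}.
\end{equation}
For $k = 1$, take $\Phi_0(0,t) = t\, |w_\eps|$ with $\eps$ small. Let $k \ge 2$. By \eqref{PS}, $\norm{E'}$ is bounded away from zero on $E^{-1}(I)$ for every compact interval $I \subset (- \infty,0)$. We have $E \le - \sigma \rho^2$ on the sphere of radius $\rho$ in $V$. So a pseudo-gradient flow carries this sphere into $\set{E < - c_*}$ in finite time without increasing $E$. Using this flow on the shell $\rho \le \norm{v} \le 2 \rho$, we get a continuous map $\xi : D \to H^1_0(\Omega)$ with
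\[
\xi(v) = v \text{ if } \norm{v} \le \rho, \quad E(\xi(v)) < 0 \text{ if } \norm{v} \ge \rho, \quad E(\xi(v)) < - c_* \text{ if } \norm{v} = 2 \rho.
\]
The orthogonal projections onto $V_N$ fix $V$ for $N \ge k$ and converge to the identity uniformly on compact sets. We may therefore assume that $\xi(D) \subset V_N$ for some $N$. Set $\Phi_0(v,t) = \xi(v) + tw_\eps$ with $\eps$ small. Then $E \circ \Phi_0 < c_*$ by Lemma \ref{L4} where $\norm{v} \le \rho$, and by Lemma \ref{L3} where $\norm{v} \ge \rho$. Lemma \ref{L3} also gives $E \circ \Phi_0 < 0$ where $\norm{v} = 2 \rho$ or $t = T$. For $t = 0$ and $v \ne 0$, this inequality follows from Lemma \ref{L1} (i) and the choice of $\xi$.

\medskip
\noindent {\em Step 2. Let $\mathcal F$ be the class of continuous maps $\Phi : \cC \to H^1_0(\Omega)$ that agree with $\Phi_0$ on $\partial \cC$. Then $\Phi(\cC)$ meets $\Sigma = \set{w \in W : \norm{w} = \rho}$ for every $\Phi \in \mathcal F$.}

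Let $\Pi$ be the orthogonal projection onto $V$ and let $\cC' = \set{v \in V : \norm{v} \le \rho} \times [-1,0]$. Define $\Psi : \cC \cup \cC' \to V \times \R$ by $\Psi = (\Pi \Phi, \norm{\Phi - \Pi \Phi})$ on $\cC$ and $\Psi = \mathrm{id}$ on $\cC'$. This map is continuous by \eqref{Phi}. Let $\mathcal O$ be the interior of $\cC \cup \cC'$, which contains $(0,0)$.

We claim that $\Psi(\partial \mathcal O)$ does not meet the segment $\set{0} \times [-1/2,\rho]$. This is clear for the points of $\partial \mathcal O$ with $t < 0$. The other points lie in $\partial \cC \setminus \set{(0,0)}$. There $E \circ \Phi < 0$, so by Lemma \ref{L1} (ii) $\Phi$ does not take values in $\set{w \in W : \norm{w} \le \rho}$. The claim follows, and hence
\[
\deg\, (\Psi,\mathcal O,(0,\rho)) = \deg\, (\Psi,\mathcal O,(0,-1/2)) = 1.
\]
Here we used that $(0,-1/2)$ is its own only preimage and that $\Psi$ is the identity near it. Any preimage of $(0,\rho)$ lies in $\cC$ and is mapped into $\Sigma$ by $\Phi$.

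\medskip
\noindent {\em Step 3. Conclusion.} By Steps 1 and 2 and Lemma \ref{L1} (ii),
\[
0 \le c := \inf_{\Phi \in \mathcal F}\, \max_{\cC}\, E \circ \Phi < c_*.
\]
If $c > 0$, then $c > \max_{\partial \cC} E \circ \Phi_0$. The minimax principle \cite[Theorem 2.8]{W} then gives a Palais-Smale sequence at the level $c$, contrary to \eqref{PS}.

Let $c = 0$. The compact set $\Phi_0(\partial \cC)$ contains $0$ and is disjoint from $\Sigma$. Let $4 \tau > 0$ be its distance from $\Sigma$, and let $\Sigma_s$ denote the closed $s$-neighborhood of $\Sigma$. By \eqref{PS}, $\Sigma_{3 \tau}$ contains no Palais-Smale sequence at the level $0$. So the quantitative deformation lemma \cite[Lemma 2.3]{W} gives an $\eps' > 0$ and a continuous map $\eta$ of $H^1_0(\Omega)$ into itself that is the identity outside $\Sigma_{3 \tau}$, moves each point by at most $\tau$, and sends $\Sigma_\tau \cap \set{E \le \eps'}$ into $\set{E \le - \eps'}$. Choose $\Phi \in \mathcal F$ with $E \circ \Phi \le \eps'$. Then $\eta \circ \Phi \in \mathcal F$, so $\eta(u) \in \Sigma$ for some $u \in \Phi(\cC)$. But then $u \in \Sigma_\tau$ and $E(\eta(u)) \le - \eps'$, contrary to Lemma \ref{L1} (ii).
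\end{proof}

\section{Proof of Theorem \ref{T3}} \label{S4}

Replacing $u$ by $\sqrt{\alpha}\, u$ reduces the theorem to the case $\alpha = 1$, which we assume from now on. Write $\beta_* = \beta_*(\lambda)$. We will use the inequality
\begin{equation} \label{On}
\int_{B_\eps} e^{2av}\, d\mu \le \frac{2 \pi \eps^a}{a}\, \exp \Big(1 + \frac{a}{2 \pi} \norm{v}^2\Big) \quad \text{for } v \in H^1_0(B_\eps).
\end{equation}
By Schwarz symmetrization it suffices to check it for radial $v \ge 0$. In the variable $t = a \log\, (\eps/|x|)$ it then becomes \cite[Lemma 1]{CC}, which states that
\[
\int_0^\infty e^{c \phi(t) - t}\, dt \le \exp \Big(1 + \frac{c^2}{4} \int_0^\infty \phi'(t)^2\, dt\Big) \quad \text{if } c > 0 \text{ and } \phi(0) = 0.
\]

Let $X$ be the set of smooth nondecreasing functions $\chi : [0,\infty) \to [0,1]$ that vanish on $[0,2]$. For $\chi \in X$ we consider the nonlinearity
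\[
g(t) = \lambda t + f(t), \qquad f(t) = \chi(|t|)\, F_0'(t), \qquad F_0(t) = \frac{\beta_*\, e^{t^2}}{2t^2},
\]
with $f(0) = 0$. Let $F(t) = \int_0^t f$. Since $\chi$ is nondecreasing, $F(t) \le \chi(|t|)\, F_0(t)$. So for $|t| \ge 2$,
\begin{equation} \label{f}
0 \le tf(t) \le \beta_*\, \chi(|t|)\, e^{t^2}, \qquad 0 \le 2F(t) \le \frac{|t|}{t^2 - 1}\, |f(t)|.
\end{equation}
The function $h(t) = g(t)\, e^{-t^2}$ is smooth and odd, $th(t) \to \beta_*\, \chi(\infty)$, and $2G(t) \ge \lambda t^2$ with equality for $|t| \le 2$. It remains to choose $\chi$.

Call $(\chi,u)$ an {\em admissible pair} if $\chi \in X$, $u$ is a nontrivial solution of the corresponding problem \eqref{P}, and one of the following holds:
\begin{enumerate}
\item[(a)] $E(u) \le c_*$;
\item[(b)] $\Omega = B_d$, $\lambda = 0$, and $u \ge 0$.
\end{enumerate}
Since $\lambda$ is not an eigenvalue, $f(u) \not\equiv 0$ for such a pair, and we set
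\[
M = \int_\Omega |f(u)|\, d\mu, \qquad s = \frac{2 \pi a}{M}, \qquad dP = \frac{|f(u)|}{M}\, d\mu.
\]
The probability measure $P$ is carried by $\set{|u| \ge 2}$, and $\mean{\cdot}$ denotes the mean with respect to it. The number $s$ will turn out to be the height at which $u$ concentrates.

\begin{lemma} \label{L5}
Every admissible pair satisfies $\mean{\Theta_s(|u|)} \le 0$, where $\Theta_s$ is the increasing function on $[2,\infty)$ given by
\[
\Theta_s(t) = s\, (t - s) - \frac{st}{t^2 - 1} \quad \text{in case (a)}, \qquad \Theta_s(t) = s^2 - \frac{s^3 t}{t^2 - 1} \quad \text{in case (b)}.
\]
If $\chi$ vanishes on $[0,n]$, where $n \ge 2$, then $s \ge n - 1$.
\end{lemma}

\begin{proof}
In case (a), testing the equation with $u$ gives
\[
\int_\Omega \big(uf(u) - 2F(u)\big)\, d\mu = 2E(u) \le 2 \pi a = Ms.
\]
In case (b), $u$ is bounded and is smooth in $\overline{B_d} \setminus \set{0}$. The Pohozaev identity and the Cauchy-Schwarz inequality give
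\[
a \int_{B_d} F(u)\, d\mu = \frac{d}{2} \int_{\partial B_d} \Big(\frac{\partial u}{\partial \nu}\Big)^2 \ge \frac{M^2}{4 \pi} = \frac{aM}{2s}.
\]
(The boundary terms on small circles about the origin tend to zero along a sequence of radii, since $\nabla u \in L^2$.) In both cases the first assertion now follows from \eqref{f}. If $\chi = 0$ on $[0,n]$, then $|u| \ge n$ holds $P$-a.e. Hence $\Theta_s(n) \le 0$, which gives $s \ge n - 1$.
\end{proof}

In terms of $z = s\, (t - s)$, the two functions $\Theta_s$ are
\[
z - \frac{st}{t^2 - 1} \qquad \text{and} \qquad \frac{s}{t}\, z - \frac{s^3}{t\, (t^2 - 1)}.
\]
So in both cases, as $s \to \infty$,
\begin{equation} \label{Theta}
\begin{gathered}
\Theta_s(t) = z - 1 + o(1) \quad \text{uniformly for bounded } z,\\
|\Theta_s(t)| \le C\, (1 + |z|) \text{ for } t \ge s/2, \qquad |\Theta_s(t)| \le Cs^3 \text{ for } 2 \le t \le s/2.
\end{gathered}
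\end{equation}

In the next two lemmas we consider a sequence of admissible pairs with $s \to \infty$. We omit the index, and all limits are taken along the sequence. Let
\[
Y = s\, (|u| - s), \qquad u^\tau = \sgn(u) \min \set{|u|,\tau}.
\]

\begin{lemma} \label{L6}
There is a constant $C$ such that, for each $K \ge 1$,
\begin{equation} \label{tight}
\limsup \mean{\min \set{Y,K}} \le 1, \qquad \limsup P(|Y| > K) \le C/K.
\end{equation}
After passing to a subsequence and possibly replacing $u$ by $-u$, the measures $\sgn(u)\, P$ converge weakly to $\delta_y$ for some $y \in \overline{\Omega}$, and $y = 0$ if $\gamma > 0$.
\end{lemma}

\begin{proof}
For $\phi \in L^q(\mu)$ with $q > 1$, testing the equation with $S \phi$ gives
\begin{equation} \label{dual}
\int_\Omega \frac{su}{a}\, \phi\, d\mu = 2 \pi \mean{\sgn(u)\, S \phi}.
\end{equation}
By \eqref{reg} and duality,
\begin{equation} \label{Lp}
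|u|_p \le C_p/s \quad \text{for all } p < \infty.
\end{equation}
Testing with $u^\tau$ gives
\begin{equation} \label{trunc}
\norm{u^\tau}^2 = M \mean{\min \set{|u|,\tau}} + \lambda \int_\Omega u\, u^\tau d\mu \le 2 \pi a \Big(\frac{\tau}{s} + \frac{K_0}{s^2}\Big)
\end{equation}
for a constant $K_0 > 0$. Since $|f(t)| \le C\, |t|^5 e^{t^2}$, \eqref{Lp} and the H\"older inequality show that, for any sequence of sets $A$ and any fixed $q > 1$,
\begin{equation} \label{small}
\int_A e^{qu^2} d\mu = O(1) \quad \Longrightarrow \quad P(A) = O(s^{-4}).
\end{equation}

We first bound the lower tail of $Y$. By \eqref{trunc} with $\tau = s/2$, \eqref{TM}, and \eqref{small},
\begin{equation} \label{tail1}
P(|u| \le s/2) = O(s^{-4}).
\end{equation}
Next let $K_0 \le K \le s^2/2$ and $\tau = s - K/s$. Then $\norm{u^\tau}^2 \le 2 \pi a\, (1 - (K - K_0)/s^2)$, so \eqref{TM} gives
\[
\int_{\set{|u| \le \tau}} \exp \Big[\Big(1 + \frac{K - K_0}{s^2}\Big)\, u^2\Big]\, d\mu \le C.
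\]
On $\set{|u| \ge s/2}$ we have $dP \le Ce^{u^2} d\mu$ by \eqref{f}. Hence
\begin{equation} \label{tail2}
P(|u| \ge s/2,\ Y \le - K) \le Ce^{-K/4},
\end{equation}
and this extends trivially to all $K \ge 0$. Since $Y \ge - s^2$, \eqref{Theta}, \eqref{tail1}, and \eqref{tail2} show that $\mean{Y^-}$ is bounded and that
\[
\lim_{K' \to \infty} \limsup \mean{\big(1 + |Y| + |\Theta_s(|u|)|\big)\, \mathbf{1}_{\set{Y \le - K'}}} = 0.
\]
Therefore, by Lemma \ref{L5}, the monotonicity of $\Theta_s$, and \eqref{Theta},
\[
0 \ge \mean{\Theta_s(\min \set{|u|, s + K/s})} = \mean{\min \set{Y,K}} - 1 + o(1)
\]
for fixed $K \ge 1$. This is the first inequality in \eqref{tight}. It implies that $K P(Y > K) \le 1 + \mean{Y^-} + o(1)$. Since also $K P(Y < - K) \le \mean{Y^-}$, the second inequality follows.

Let $\bar u$ be the truncation $u^\tau$ with $\tau = s + 1$. Then $\norm{\bar u}^2 \le 2 \pi a + o(1)$, $\bar u \to 0$ in $L^2(\Omega,dx)$, and $P(u \ne \bar u) \to 0$. Along a subsequence, $|\nabla \bar u^\pm|^2\, dx$ converge weakly to measures $\nu_\pm$ on $\overline{\Omega}$ whose masses add up to at most $2 \pi a$. If $\nu_+(\set{x}) < 2 \pi a$, then $\limsup \norm{\xi \bar u^+}^2 < 2 \pi a$ for some cut-off function $\xi$ equal to $1$ near $x$. By \eqref{TM} and \eqref{small}, $x$ then has a neighborhood $U$ with $P(U \cap \set{u > 0}) \to 0$. If $\gamma > 0$, the same conclusion holds at every $x \ne 0$ by the unweighted Moser inequality, because $2 \pi a < 4 \pi$ and the weight is bounded near $x$. The same statements hold for $\nu_-$ and $\set{u < 0}$.

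Since $\overline{\Omega}$ is compact and $P(\Omega) = 1$, one of the two measures, say $\nu_+$, has an atom of mass $2 \pi a$ at some point $y$, with $y = 0$ if $\gamma > 0$. Then $\nu_+ = 2 \pi a\, \delta_y$ and $\nu_- = 0$. So $P(U \cap \set{u > 0}) \to 1$ for every neighborhood $U$ of $y$.
\end{proof}

\begin{lemma} \label{L7}
We have $\chi(s + 1) \to 1$.
\end{lemma}

\begin{proof}
We may pass to a subsequence as in Lemma \ref{L6} along which $\chi(s + 1) \to \chi_\infty$, and it suffices to show that $\chi_\infty \ge 1$. Translating when $\gamma = 0$, we take $y$ as the origin, which may now lie on $\partial \Omega$. Let $\Gamma = \Gamma_\lambda(\cdot,y)$ if $y \in \Omega$, and $\Gamma = 0$ if $y \in \partial \Omega$. By \eqref{reg}, $S$ maps the unit ball of $L^2(\mu)$ onto a precompact subset of $C(\overline{\Omega})$. So \eqref{dual} and \eqref{rep} show that $su/a \to \Gamma$ in $L^2(\mu)$.

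Fix $K \ge 1$, and let $\tau = s + K/s$ and $w = su^\tau/a$. By \eqref{Lp}, $\int_{\set{|u| > s}} (su)^2\, d\mu \to 0$. Hence $w \to \Gamma$ in $L^2(\mu)$, and the identity in \eqref{trunc} together with \eqref{tight} gives
\begin{equation} \label{Qw}
Q(w) = \frac{2 \pi}{a} \big(s^2 + \mean{\min \set{Y,K}}\big) + o(1) \le \frac{2 \pi}{a}\, (s^2 + 1) + o(1).
\end{equation}
Let $\eps > 0$ be small. We write $o_\eps(1)$ for quantities that are independent of the index and of $K$ and tend to zero with $\eps$. We claim that
\begin{equation} \label{claim}
\limsup \int_{\Omega \cap B_{\eps/2}} e^{2aw - s^2} d\mu \le \frac{2 \pi e^2}{a}\, R_\lambda^a + o_\eps(1).
\end{equation}

Suppose first that $y \in \Omega$, and let $\Lambda = \log\, (r_\lambda(y)/\eps)$. Choose a smooth radial probability density $\varrho$ supported in $\set{\eps\, (1 - \eps) < |x| < \eps}$, and set
\[
\ell(x) = \int \log^+ \frac{|x'|}{|x|}\; \varrho(x')\, dx', \qquad H = \Gamma - \ell.
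\]
Then $\ell$ has compact support in $B_\eps$ and equals $\log\, (\eps/|x|) + O(\eps)$ in $B_\eps$. So $H \in H^1_0(\Omega)$,
\[
H = \Lambda + o_\eps(1) \quad \text{in } B_\eps, \qquad \cL H = 2 \pi \varrho + \frac{\lambda \ell}{|x|^\gamma}.
\]
Testing this equation with $H$ gives $Q(H) = 2 \pi \Lambda + o_\eps(1)$. Since $w - H \to \ell$ in $L^2(\mu)$, testing it with $w - H$ gives
\[
Q(w - H,H) \to 2 \pi \int \varrho\, \ell\, dx + \lambda\, |\ell|_2^2 = o_\eps(1).
\]
Therefore
\begin{align*}
\norm{w - H}^2 & = Q(w) - Q(H) - 2Q(w - H,H) + \lambda\, |w - H|_2^2\\
& = Q(w) - 2 \pi \Lambda + o_\eps(1) + o(1).
\end{align*}
Take $\xi \in C^\infty_0(B_\eps)$ with $0 \le \xi \le 1$ and $\xi = 1$ near $\overline{B_{\eps/2}} \cup \operatorname{supp} \ell$, and let $v = \xi\, (w - H)$. Since $w - H \to 0$ in $L^2$ on the support of $\Delta \xi$,
\[
\norm{v}^2 = \int \xi^2\, |\nabla (w - H)|^2\, dx - \int (w - H)^2\, \xi \Delta \xi\, dx \le \norm{w - H}^2 + o(1).
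\]
In $B_{\eps/2}$ we have $w = v + H$. So \eqref{On} and \eqref{Qw} give
\[
\int_{B_{\eps/2}} e^{2aw}\, d\mu \le \frac{2 \pi \eps^a}{a}\, \exp \big(2a \Lambda + 1 + (s^2 + 1) - a \Lambda + o_\eps(1) + o(1)\big).
\]
Since $\eps^a e^{a \Lambda} = r_\lambda(y)^a \le R_\lambda^a$, this proves \eqref{claim}. If $y \in \partial \Omega$, extend $w$ by zero and repeat the cut-off argument with $\ell = H = 0$ and $\Lambda = 0$. The left-hand side of \eqref{claim} is then at most $2 \pi e^2 \eps^a/a$, so the claim holds in this case too.

Let $A = \Omega \cap B_{\eps/2} \cap \set{u > 0,\ |Y| \le K}$. By Lemma \ref{L6}, $\liminf P(A) \ge 1 - C/K$. On $A$ we have $|u - s| \le K/s$ and
\[
u^2 = 2su - s^2 + (u - s)^2 = 2aw - s^2 + o(1).
\]
Hence \eqref{f}, \eqref{claim}, and \eqref{beta*} give
\[
1 - \frac{C}{K} \le \frac{\beta_*\, \chi_\infty}{2 \pi a}\, \limsup \int_A e^{2aw - s^2} d\mu \le \frac{\beta_*\, e^2 R_\lambda^a}{a^2}\, \chi_\infty + o_\eps(1) = \chi_\infty + o_\eps(1).
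\]
Letting $\eps \to 0$ and $K \to \infty$ gives $\chi_\infty \ge 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $t > 0$, let $m(t)$ be the infimum of $\chi(s + 1)$ over all admissible pairs $(\chi,u)$ with $s \ge t$, and let $m(t) = 1$ if there are no such pairs. The function $m$ is nondecreasing, and $m(t) \to 1$ as $t \to \infty$ by Lemma \ref{L7}. Fix $n \ge 2$ with $m(n - 1) > 0$. Consider the nondecreasing function that vanishes for $t < n$ and equals
\[
\frac{\beta}{\beta_*} \Big(1 - \frac1t\Big)\, m(t - 1)
\]
for $t \ge n$. Its convolution with a smooth probability density supported in $(0,1)$ is a function $\chi \in X$ such that
\[
\chi = 0 \text{ on } [0,n], \qquad \chi(\infty) = \frac{\beta}{\beta_*}, \qquad \chi(t + 1) < m(t) \text{ for } t \ge n - 1.
\]
The corresponding $h$ satisfies $th(t) \to \beta$. If $(\chi,u)$ were admissible for some $u$, then $s \ge n - 1$ by Lemma \ref{L5}, so $\chi(s + 1) < m(s)$. This contradicts the definition of $m$. Hence (i) and (ii) hold.
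\end{proof}

\end{document}
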